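\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\bcls}{\mbox{BCLS}}
\newcommand{\scan}{\textsc{Scan}}

\title{A Short Proof for Min-Max Barrier Coverage of a Line Segment\\
by Sensors of Arbitrary Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ sensors of arbitrary ranges that must move along a line to
cover a given segment, with the longest move as short as possible. Chen, Gu,
Li, and Wang proved that this problem can be solved in $O(n^2\log n)$ time.
We give a short, self-contained proof of their theorem. The decision version
is solved by one greedy rule, which is justified by a single exchange and
implemented by a scan of one sorted array. Basic parametric search then finds
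the optimum. The resulting running time is $O(n^2)$, and no general position
assumption is needed.
\end{abstract}

\section{Introduction}

To detect intruders entering a region, a sensor network need only watch the
border of the region. This task is known as {\em barrier coverage}
\cite{Kumar}. Mobile sensors can close the gaps left by their initial
deployment, but moving drains their batteries, so no sensor should travel
far. In this paper, we revisit the one-dimensional form of the problem, for
sensors whose ranges may differ.

\subsection{Problem Definitions, Previous Work, and Our Results}

The input consists of a {\em barrier} $B=[0,L]$, with $L>0$, and a set
$S=\{s_1,\ldots,s_n\}$ of sensors. Sensor $s_j$ has an initial position
$x_j\in\mathbb{R}$ and a {\em range} $r_j>0$. When placed at $y_j$, it has
the {\em covering interval} $[y_j-r_j,y_j+r_j]$. In {\em barrier coverage on
a line segment} (\bcls), we seek destinations $y_1,\ldots,y_n$ that minimize
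$\max_j|y_j-x_j|$, subject to the covering intervals together containing $B$.

As usual, we require $\sum_j 2r_j\ge L$. The destination vectors that cover
$B$ then form a nonempty closed subset of $\mathbb{R}^n$, so the minimum is
attained. We denote it by $\lambda^*$, and call a value $\lambda$
{\em feasible} if $\lambda\ge\lambda^*$. The {\em decision version} asks
whether a given $\lambda\ge0$ is feasible. Arithmetic operations and
comparisons on real numbers have unit cost.

Czyzowicz {\em et al.}~\cite{CzyMax} solved \bcls\ in $O(n^2)$ time for equal
ranges, where the sensors may be kept in their initial order. They left open
the complexity of the {\em general case} of arbitrary ranges, where the order
may have to change. Chen, Gu, Li, and Wang~\cite{CGLW} answered this question.
They solved the decision version in $O(n)$ time after $O(n\log n)$ time
preprocessing, and their main theorem \cite[Theorem~3]{CGLW} solves the
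general case in $O(n^2\log n)$ time. The heart of their proof is an exchange
argument of several pages \cite[Lemma~2]{CGLW}, whose hardest case was
corrected in the arXiv version. We know of no other proof of the theorem.

We prove both results from first principles, with $O(n^2)$ in place of
$O(n^2\log n)$. The separate results of \cite{CGLW} for equal ranges, on a
segment and on a cycle, are not treated here.

\subsection{Related Work}

Our greedy rule is the earliest-deadline rule of scheduling theory, which
goes back to Jackson~\cite{Jackson}. Guo and Shen~\cite{GuoShen} applied it to
barrier coverage by sensors that start in the plane. Their version lets a
sensor exceed the movement bound, and yields an approximation with additive
error $2\max_j r_j$. We show that for sensors starting on the line, the rule
is exact without any such allowance.

The scheme of \cite{CGLW} has been adapted to sensors of equal range that
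carry weights~\cite{LWZ} or start in the plane~\cite{LiWangMulti}. With
arbitrary ranges, several nearby problems are NP-hard. These include
minimizing the total movement~\cite{CzySum}, and minimizing the maximum
movement when the sensors start in the plane~\cite{Dobrev} or when the line
carries two barriers~\cite{LiWangMulti}. The packing counterpart of \bcls, in
which intervals are moved until they no longer overlap, was solved in
$O(n\log n)$ time by Li and Wang~\cite{LiWangSep}, also with exchange
arguments.

\subsection{An Overview of Our Approach}

Like Chen {\em et al.}, we cover $B$ greedily from left to right, prove
correctness by an exchange, and then parameterize the decision algorithm.
Each of these parts becomes simpler.

Suppose that $[0,t]$ has been covered. The algorithm of \cite{CGLW} chooses
the next sensor by one of two rules. Its analysis brings that sensor to the
front of a feasible solution through a sequence of local switches, some of
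which require a four-stage rearrangement. We use one rule, and bring the
sensor to the front in one move. The sensors that it overtakes are either
{\em low} or {\em high}, which corresponds to ``special'' and ``normal'' in
\cite{CGLW}. The new ingredient is the dividing point $t+2\lambda$. Up to this
point, the low sensors can be lined up behind the chosen sensor in any order.
From this point on, the sensor that used to be first can fill the remaining
gap by itself.

A greedy step also makes every previously skipped sensor ready for
processing, so one sorted array suffices for the implementation. The
inequality behind this fact appears in the running time analysis of
\cite[Lemma~3]{CGLW}; we use it for correctness as well.

For the optimization version, we apply Megiddo's parametric
search~\cite{Megiddo} to one comparison at a time. This removes the need for
the event sweeps and binary searches of \cite{CGLW}, and for their second
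decision algorithm, which tests whether $\lambda^*<\lambda$. The saved
logarithmic factor is due to this standard method, which could also be
applied to their linear-time decision procedure. Our main contribution is the
short correctness proof.

Section~\ref{sec:decision} treats the decision version and
Section~\ref{sec:opt} the optimization version. Section~\ref{sec:concl}
contains closing remarks.

\section{The General Case of \bcls}

Our only preprocessing is to renumber the sensors, in $O(n\log n)$ time, so
that
\[
x_1+r_1\le x_2+r_2\le\cdots\le x_n+r_n .
\]
Ties are broken arbitrarily.

\subsection{The Decision Version}
\label{sec:decision}

\subsubsection{Preliminaries}

Fix $\lambda\ge0$. The {\em window} of $s_j$ is the interval $[a_j,b_j]$,
where $a_j=x_j-r_j-\lambda$ and $b_j=x_j+r_j+\lambda$. Thus
\begin{equation}\label{eq:window}
b_1\le b_2\le\cdots\le b_n
\qquad\text{and}\qquad
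b_j-a_j=2r_j+2\lambda .
\end{equation}

A set of sensors {\em can cover} an interval $I$ if they can be moved, each
by at most $\lambda$ from its initial position, so that their covering
intervals together contain $I$. In particular, $s_j$ alone can cover $I$ if
and only if $I$ lies in its window and has length at most $2r_j$. We work
with half-open intervals $(u,v]$, which are empty when $u\ge v$. Since a
finite union of closed intervals is closed, $\lambda$ is feasible if and only
if $S$ can cover $(0,L]$.

We say that $s_j$ is {\em active} at a point $t$ if $a_j\le t<b_j$.

\begin{observation}\label{obs}
Let $s_k$ be active at $t$, and let $t'=\min\{t+2r_k,\,b_k\}$. Then:
\begin{description}
\item[(a)] $s_k$ can cover $(t,t']$, by moving to $t'-r_k$;
\item[(b)] $a_j<t'$ for every $j<k$;
\item[(c)] $s_k$ can cover $(t+2\lambda,\,b_k]$.
\end{description}
\end{observation}

\begin{proof}
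We have $a_k+2r_k\le t'\le b_k$ and $t'-2r_k\le t$, which gives (a). For
$j<k$, it follows from \eqref{eq:window} that
$a_j<b_j-2\lambda\le b_k-2\lambda=a_k+2r_k\le t'$, which gives (b). The
interval in (c) lies in the window of $s_k$, and
$b_k-(t+2\lambda)\le b_k-a_k-2\lambda=2r_k$.
\end{proof}

\subsubsection{The Algorithm Description}

Start with $t=0$ and with all sensors unused. As long as some unused sensor
is active at $t$, perform the following {\em greedy step}.
\begin{quote}
Let $s_k$ be the unused active sensor of least index. Replace $t$ by
$t'=\min\{t+2r_k,\,b_k\}$, move $s_k$ to $y_k=t'-r_k$, and mark it as used.
\end{quote}
At the end, answer ``yes'' if $t\ge L$ and ``no'' otherwise. Unused sensors
keep their initial positions.

\subsubsection{The Correctness of the Algorithm}

By Observation~\ref{obs}(a), the used sensors always cover $(0,t]$, and none
of them has moved by more than $\lambda$. Hence the answer ``yes'' is always
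correct. The converse rests on the next lemma.

\begin{lemma}\label{lem:exchange}
Suppose that $t<L$ and that $U\subseteq S$ can cover $(t,L]$. Then some
sensor of $U$ is active at $t$. If $s_k$ is the one of least index and
$t'=\min\{t+2r_k,\,b_k\}$, then $U\setminus\{s_k\}$ can cover $(t',L]$.
\end{lemma}

\begin{proof}
Take a cover of $(t,L]$ by $U$. Cut $(t,L]$ into nonempty half-open
{\em pieces}, each contained in the covering interval of a different sensor,
its {\em owner}. (From the current cut point, follow a covering interval that
contains the point and extends past it, and cut again at its right end or at
$L$, whichever comes first.) The owner $s_h$ of the first piece is active at
$t$. So $s_k$ exists and $k\le h$.

If $s_k$ owns no piece that extends past $t'$, we are done. Assume therefore
that it owns $(c,e]$, with $t'<e\le b_k$. Then $t'=t+2r_k$, and $e-c\le2r_k$
gives
\begin{equation}\label{eq:length}
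c-t\ \ge\ e-t'\ >\ 0 .
\end{equation}
In particular, $(c,e]$ is not the first piece, so $h>k$.

We keep the pieces in $(e,L]$, and cover $(t',e]$ using the owners of the
pieces in $(t,c]$. Call such an owner $s_j$, and also its piece, {\em low} if
$j<k$ and {\em high} if $j>k$. Let $\sigma$ be the total length of the low
pieces, and put
\[
m=\min\{\,t+2\lambda,\ t'+\sigma\,\}.
\]
Since $(t',e]\subseteq(t',m]\cup(m,e]$, the following two claims finish the
proof.

\smallskip
{\em The low sensors can cover $(t',m]$.} A low sensor $s_j$ owns a piece, so
$b_j>t$. By the choice of $k$, it is not active at $t$. Hence $a_j>t$, and
\eqref{eq:window} gives $b_j>t+2\lambda\ge m$. Also $a_j<t'$, by
Observation~\ref{obs}(b). Thus the window of every low sensor contains all of
$(t',m]$. As $m\le t'+\sigma$, it suffices to lay the low pieces end to end
from $t'$ and discard whatever lies beyond $m$.

\smallskip
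{\em The high sensors can cover $(m,e]$.} Every high sensor $s_j$ has
$b_j\ge b_k\ge e$. If $m=t+2\lambda$, then $s_h$ alone can cover $(m,e]$, by
Observation~\ref{obs}(c) applied to $s_h$. Otherwise $m=t'+\sigma$. Slide the
high pieces to the right, keeping their order, until they lie end to end and
the last one ends at $e$. No piece moves left or passes $e$, so each stays in
the window of its owner. By \eqref{eq:length}, their total length is
$c-t-\sigma\ge e-t'-\sigma=e-m$, so they cover $(m,e]$.
\end{proof}

Now let $\lambda$ be feasible. Initially, the unused sensors can cover
$(t,L]$. By Lemma~\ref{lem:exchange}, as long as $t<L$, a greedy step is
possible and preserves this property. The algorithm therefore ends with
$t\ge L$ and answers ``yes''.

\subsubsection{The Algorithm Implementation}

We go through the sensors in index order, skipping those whose windows begin
to the right of $t$. When we reach a sensor $s_k$ that is not skipped, we
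process it, followed by the skipped sensors $s_i,\ldots,s_{k-1}$ (there are
none if $i=k$).

\begin{center}
\begin{tabular}{rl}
\multicolumn{2}{l}{$\scan(\lambda)$}\\
1. & $t\gets0$; \ $i\gets1$\\
2. & {\bf for} $k=1,\ldots,n$ {\bf do}\\
3. & \quad {\bf if} $a_k\le t$ {\bf then}\\
4. & \qquad {\bf for} $j=k$, and then for $j=i,\ldots,k-1$, {\bf do}\\
5. & \qquad\quad {\bf if} $t<b_j$ {\bf then}
     $\bigl(\,t\gets\min\{t+2r_j,\,b_j\}$; \ $y_j\gets t-r_j\,\bigr)$\\
6. & \qquad $i\gets k+1$\\
7. & answer ``yes'' if $t\ge L$, and ``no'' otherwise
\end{tabular}
\end{center}

\begin{lemma}\label{lem:scan}
The procedure above performs exactly the steps of the greedy algorithm.
\end{lemma}

\begin{proof}
Call $s_j$ {\em finished} if it has been used or $b_j\le t$. A sensor is
finished once line~5 has processed it, and it stays finished because $t$
never decreases. We show that before iteration $k$,
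\begin{center}
$s_1,\ldots,s_{i-1}$ are finished, \ $s_i,\ldots,s_n$ are unused, \ and
$a_j>t$ for $i\le j<k$.
\end{center}
This holds initially, and it persists if $a_k>t$. If $b_k\le t$, then
$s_1,\ldots,s_k$ are all finished and line~5 does nothing, so it persists
again.

In the remaining case, $s_k$ is the unused active sensor of least index, and
line~5 performs the greedy step with it. From then on, $a_j<t$ for all $j<k$,
by Observation~\ref{obs}(b). When line~5 reaches some
$j\in\{i,\ldots,k-1\}$, all sensors of smaller index are finished. So either
$b_j\le t$ and nothing happens, or $s_j$ is the greedy choice and is used.
Line~6 then restores the invariant.

After the last iteration, the invariant shows that no unused sensor is
active, so the greedy algorithm stops as well.
\end{proof}

Lines 3 and 5 are each executed at most once per sensor. We have thus proved
the following.

\begin{theorem}\label{thm:decision}
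Once the sensors have been sorted in $O(n\log n)$ time, any $\lambda\ge0$ can
be tested for feasibility in $O(n)$ time. For a feasible $\lambda$, the test
also produces a cover of $B$ in which no sensor moves by more than $\lambda$.
\end{theorem}

\subsection{The Optimization Version}
\label{sec:opt}

We find $\lambda^*$ by Megiddo's method~\cite{Megiddo}, which we describe in
full. If $\scan(0)$ answers ``yes'', we are done. Otherwise, we maintain
bounds
\[
\lambda_1<\lambda^*\le\lambda_2,
\]
starting from $\lambda_1=0$ and $\lambda_2=+\infty$, and run \scan\ once with
$\lambda$ as an indeterminate. The numbering of the sensors does not depend
on $\lambda$, and the values $a_j$, $b_j$, $y_j$, and $t$ are stored as affine
functions of $\lambda$.

This run makes at most $3n+1$ comparisons that may involve $\lambda$: one for
each execution of line~3, at most two for each execution of line~5, and one
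in line~7. Each asks for the sign of an affine function $g(\lambda)$. If $g$
is nonconstant and its root $\rho$ lies in $(\lambda_1,\lambda_2)$, we test
$\rho$ by Theorem~\ref{thm:decision}. We set $\lambda_2=\rho$ if $\rho$ is
feasible, and $\lambda_1=\rho$ if it is not. In all cases, the sign of $g$ is
now constant on $(\lambda_1,\lambda_2)$, and the run continues with that sign.

The interval $(\lambda_1,\lambda_2)$ only shrinks. Hence the completed run
agrees with $\scan(\lambda)$ for every $\lambda$ in the final interval, and
all these values receive the same answer. This answer is ``no'', because they
include the nonempty interval $(\lambda_1,\lambda^*)$. Since $\lambda^*$ is
feasible, it is not in $(\lambda_1,\lambda_2)$, and so $\lambda^*=\lambda_2$.
A final call $\scan(\lambda_2)$ gives optimal destinations. In total, we have
made $O(n)$ calls, each taking $O(n)$ time.

\begin{theorem}\label{thm:main}
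For sensors of arbitrary ranges, an optimal solution of \bcls\ can be
computed in $O(n^2)$ time, and in particular in $O(n^2\log n)$ time.
\end{theorem}

\section{Conclusions}
\label{sec:concl}

We have derived the theorem of Chen, Gu, Li, and Wang from one exchange
lemma, one scan, and basic parametric search. The property that makes the
earliest-deadline rule exact is \eqref{eq:window}: every window is longer
than the corresponding covering interval by the same amount $2\lambda$. We
leave open whether $\lambda^*$ can be computed in $O(n\log n)$ time, as it
can for equal ranges~\cite{CGLW}.

\begin{thebibliography}{99}
\small

\bibitem{CGLW}
D.Z.~Chen, Y.~Gu, J.~Li, and H.~Wang.
Algorithms on minimizing the maximum sensor movement for barrier coverage of
a linear domain.
{\em Discrete \& Computational Geometry}, 50:374--408, 2013.
Statement numbers refer to the corrected version, arXiv:1207.6409.

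\bibitem{CzyMax}
J.~Czyzowicz, E.~Kranakis, D.~Krizanc, I.~Lambadaris, L.~Narayanan,
J.~Opatrny, L.~Stacho, J.~Urrutia, and M.~Yazdani.
On minimizing the maximum sensor movement for barrier coverage of a line
segment. In {\em Proc.\ ADHOC-NOW}, 2009.

\bibitem{CzySum}
J.~Czyzowicz, E.~Kranakis, D.~Krizanc, I.~Lambadaris, L.~Narayanan,
J.~Opatrny, L.~Stacho, J.~Urrutia, and M.~Yazdani.
On minimizing the sum of sensor movements for barrier coverage of a line
segment. In {\em Proc.\ ADHOC-NOW}, 2010.

\bibitem{Dobrev}
S.~Dobrev, S.~Durocher, M.~Eftekhari, K.~Georgiou, E.~Kranakis, D.~Krizanc,
L.~Narayanan, J.~Opatrny, S.~Shende, and J.~Urrutia.
Complexity of barrier coverage with relocatable sensors in the plane.
{\em Theoretical Computer Science}, 579:64--73, 2015.

\bibitem{GuoShen}
L.~Guo and H.~Shen.
Approximation algorithms for minimizing maximum sensor movement for line
barrier coverage in the plane. arXiv:1706.01623, 2017.

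\bibitem{Jackson}
J.R.~Jackson.
Scheduling a production line to minimize maximum tardiness.
Research Report 43, Management Science Research Project, UCLA, 1955.

\bibitem{Kumar}
S.~Kumar, T.H.~Lai, and A.~Arora.
Barrier coverage with wireless sensors.
{\em Wireless Networks}, 13:817--834, 2007.

\bibitem{LWZ}
V.C.S.~Lee, H.~Wang, and X.~Zhang.
Minimizing the maximum moving cost of interval coverage.
{\em International Journal of Computational Geometry \& Applications}, 27,
2017.

\bibitem{LiWangSep}
S.~Li and H.~Wang.
Separating overlapped intervals on a line. arXiv:1609.07766, 2016.

\bibitem{LiWangMulti}
S.~Li and H.~Wang.
Algorithms for covering multiple barriers. arXiv:1704.06870, 2017.

\bibitem{Megiddo}
N.~Megiddo.
Combinatorial optimization with rational objective functions.
{\em Mathematics of Operations Research}, 4:414--424, 1979.

\end{thebibliography}

\end{document}
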